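\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Occupation measures in thin tubes]{Occupation measures and the Kirchhoff condition\\ for diffusions in thin tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albeverio and Kusuoka showed that a diffusion kept near a graph, by a steep potential or by reflection, converges to a diffusion on the graph with weighted Kirchhoff conditions. We give a short proof, for the same bounded continuous coefficients. When magnified at a vertex, the expected occupation measure solves in the limit a stationary Fokker--Planck equation, and a Liouville theorem identifies it up to a constant. This replaces the analysis of excursions, couplings and exit distributions. We also correct the exponent in the weights, and show by an example that the original hypotheses allow the process to reach the wall, a possibility that has to be excluded.
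\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a diffusion in $\R^n$ confined to tubes of width of order $\e$ around a graph, and with its limit as $\e\downarrow0$. Limits of this kind justify one-dimensional models of transport in networks of channels, fibres or wires. Along an edge the limit is found by projection. The difficulty is to determine how it passes through a vertex.

Freidlin and Wentzell \cite{FW} solved this problem for reflected Brownian motion. They cut the path into excursions and computed the exit distribution from a neighbourhood of the vertex by means of an embedded Markov chain. Other geometries for reflected Brownian motion are treated in \cite{Sp,Hs}. The analytic results for the Neumann Laplacian, such as \cite{KZ,EP}, rely on symmetry of the operator.

The closest work to ours is that of Albeverio and Kusuoka \cite{AK}. They allow nonsymmetric diffusions with merely continuous coefficients, confined either by reflection or by a potential that blows up at the wall. Their main result is the convergence theorem for spiders and general graphs \cite[Theorems 3.8 and 4.1]{AK}, with its reflecting version \cite[Theorems 3.9 and 4.2]{AK}. The proof follows the scheme of \cite{FW}. It needs a reflection coupling, an upcrossing estimate, a formula for the invariant measure of the embedded chain, and two further refinements of the exit distribution.

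We prove these theorems as follows. Lift a test function from the graph to the tubes and flatten it across each junction. Applying the generator then produces one singular term $\e^{-1}g((x-v)/\e)$ at each vertex $v$. The Kirchhoff condition says exactly that $g$ has integral zero against the Gibbs measure of the magnified junction. So it suffices to show that the magnified occupation measure is asymptotically a multiple of the Gibbs measure. This follows from a Liouville theorem and from It\^o's formula applied to three kinds of test functions. The multiple is never computed. We use neither uniqueness nor the Markov property for the process in the tubes, and no result of \cite{AK} or \cite{FW}.

The ingredients have precedents. Averaging by occupation measures is developed by Kurtz \cite{Ku} for fast motions with a stationary probability law, and null-recurrent fast motions are studied in \cite{KK}. Interface weights are read off from an infinite invariant measure in \cite{FW} and \cite{HM}. The cutoff proof of the Liouville theorem is classical \cite{Gr}, as is the regularity of stationary measures \cite{BKR}. The computations on a single edge are essentially those of \cite{AK}. Kirchhoff conditions can also be derived with boundary-layer correctors, as is done for a switching model in \cite{Ma}. Here that would call for bounds on second derivatives up to a wall where the drift is unbounded, which the present argument avoids.

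The statement in \cite{AK} needs two corrections.
\begin{itemize}
\item The weights are printed there with $e^{-u}$, where $u$ is the profile of the potential. When the diffusion matrix at the vertex is $\sigma_v^2I$, the correct factor is $e^{-2u/\sigma_v^2}$; see Remark~\ref{r:weights}.
\item It is asserted in \cite[Lemma 3.1]{AK} that the process never reaches the wall. This is true along the tubes, but it can fail in a junction, and then the stopped process of \cite[Theorem 3.8]{AK} need not have the stated limit. We assume only that the hitting time of the wall tends to infinity in probability. This is necessary for the conclusion (Remark~\ref{r:nec}), so no case in which the conclusion holds is lost.
\end{itemize}

In Section~\ref{s:edge} we compute the generator along an edge and give a criterion for the wall to be inaccessible. Section~\ref{s:vertex} contains the main step, the identification of the occupation measure at a vertex. In Section~\ref{s:graph} we deduce the convergence theorems for all graphs at once, spiders included. The Appendix gives the counterexample and is not needed for the proof.

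We write $\ip{\cdot}{\cdot}$ for the inner product, $\mu(g)$ for $\int g\,d\mu$, and $C$ for constants independent of $\e$. We fix a smooth function $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{The case of one edge}\label{s:edge}

The following setting is used throughout. Let $n\ge2$, let $\sigma:\R^n\to\R^{n\times n}$ and $b:\R^n\to\R^n$ be bounded and continuous, and suppose that $a=\sigma\sigma^T$ satisfies $\lambda I\le a\le\Lambda I$ with $\lambda>0$. Put
\[
L=\tfrac12\,a:D^2+\ip{b}{\nabla}.
\]
Let $\Omega^\e$ be an open set with $C^2$ boundary, called the \emph{wall}, and let $U^\e\in C^1(\Omega^\e)$. By $X^\e$ we mean any continuous process that starts in $\Omega^\e$, is stopped at its first hitting time $\zeta^\e$ of the wall, and is a weak solution of
\begin{equation}\label{sde}
dX^\e_t=\sigma(X^\e_t)\,dW_t+b(X^\e_t)\,dt-\nabla U^\e(X^\e_t)\,dt,\qquad t<\zeta^\e .
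\end{equation}
The distance to the wall of the domain under discussion is denoted by $d$. It is $C^2$ up to the wall on a neighbourhood of each wall point \cite[Lemma 14.16]{GT}.

A \emph{profile} is a nondecreasing function $u\in C^1([0,1))$ with $u(0)=0$ such that $u'(r)\to\infty$ and $u(r)/|\log(1-r)|\to\infty$ as $r\uparrow1$. Let $\gamma$ be a simple $C^3$ arc parametrized by length, and let $\pi$ be the nearest-point projection onto it. The \emph{tube} around $\gamma$ with radius $c>0$ and profile $u$ is given by
\[
|x-\pi(x)|<c\e,\qquad U^\e(x)=u\bigl(|x-\pi(x)|/(c\e)\bigr).
\]
For $f\in C^2(\gamma)$, with primes denoting derivatives in arc length, set
\begin{equation}\label{edgeop}
\cL f=\tfrac12\ip{a\dot\gamma}{\dot\gamma}f''+\bigl(\ip{b}{\dot\gamma}+\ip{a\ddot\gamma}{\dot\gamma}\bigr)f' .
\end{equation}

\begin{lemma}\label{l:edge}
Near each interior point of $\gamma$, the function $f\circ\pi$ is $C^2$, and its gradient is orthogonal to $\nabla U^\e$ and to the normal of the wall. The continuous function $L(f\circ\pi)$ equals $\cL f$ on $\gamma$.
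\end{lemma}

\begin{proof}
Write $\pi(x)=\gamma(s(x))$. The implicit function theorem, applied to $\ip{x-\gamma(s)}{\dot\gamma(s)}=0$, shows that $s$ is $C^2$ and that
\[
\nabla s=\dot\gamma(s)\big/\bigl(1-\ip{x-\gamma(s)}{\ddot\gamma(s)}\bigr).
\]
This vector is orthogonal to $x-\pi(x)$. On $\gamma$ we get $\nabla s=\dot\gamma$ and $D^2s=\dot\gamma\otimes\ddot\gamma+\ddot\gamma\otimes\dot\gamma$. The chain rule gives \eqref{edgeop}.
\end{proof}

\begin{lemma}\label{l:wall}
Fix $\e$. Suppose that near each point of the wall $-\ip{\nabla U^\e}{\nabla d}\ge\beta(d)$, for some continuous function $\beta$ on an interval $(0,r_0]$ such that $\beta(0+)=\infty$ and $\int_r^{r_0}\beta\ge\Lambda|\log r|$ for small $r$. Then $\zeta^\e=\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $\Phi(r)=\int_r^{r_0}\exp\bigl(\Lambda^{-1}\int_t^{r_0}\beta\bigr)dt$. Then $\Phi(0+)=\infty$, and in a small neighbourhood of the given wall point
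\[
\bigl(L-\ip{\nabla U^\e}{\nabla}\bigr)\Phi(d)\le|\Phi'(d)|\bigl(\tfrac12\beta(d)+|Ld|-\beta(d)\bigr)\le0 .
\]
So $\Phi(d(X^\e))$ is a nonnegative local supermartingale as long as $X^\e$ stays in this neighbourhood, and it cannot tend to infinity there. Cover the wall by countably many such neighbourhoods. If $\zeta^\e<\infty$, the path stays in one of them from some rational time until $\zeta^\e$, an event of probability zero.
\end{proof}

The hypothesis of Lemma~\ref{l:wall} holds along every tube, by the definition of a profile. It holds in a junction if the potential there satisfies \eqref{blow} below and depends only on $d$ near the wall. It also holds wherever $-d\ip{\nabla U^\e}{\nabla d}\ge2\Lambda$.

\section{The case of one vertex}\label{s:vertex}

Let $e_1,\dots,e_N$ be distinct unit vectors. Let $\Omega$ be a connected open set with $C^2$ boundary which, outside some ball, is the union of circular cylinders of radii $c_i$ around the rays $\R_+e_i$. Fix $\kappa$ so large that the \emph{arms}
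\[
\Omega_i=\{te_i+z:\ t>\kappa,\ z\perp e_i,\ |z|<c_i\}
\]
lie outside that ball and have disjoint closures. Let $U\in C^1(\Omega)$ be nonnegative and equal to $u_i(|z|/c_i)$ on $\Omega_i$, where the $u_i$ are profiles. As in \cite{AK}, assume that
\begin{equation}\label{blow}
-\ip{\nabla U}{\nabla d}\to\infty\quad\text{and}\quad U/|\log d|\to\infty\qquad\text{at every point of }\partial\Omega .
\end{equation}
We call $(\Omega,U)$ a \emph{junction}.

Define $s(y)=\ip{y}{e_i}$ on $\overline\Omega_i$ and $s=\kappa$ on the rest of $\overline\Omega$. The compact set $K=\{s\le\kappa+1\}$ is the \emph{core}. If $\phi\in C^2(\R)$ is constant on $(-\infty,\kappa]$, then $\phi(s)\in C^2(\overline\Omega)$, and its gradient is orthogonal to $\nabla U$ and to the normal of the wall. Fix also $\tilde d\in C^2(\overline\Omega)$ equal to $d$ near the wall.

Suppose that $a(0)=\sigma_0^2I$, and that in a fixed ball $\{|x|<3\rho\}$ we have $\Omega^\e=\e\Omega$ and $U^\e=U(\cdot/\e)$ for small $\e$. Nothing is assumed outside this ball. Put
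\[
A=\tfrac12\sigma_0^2\Delta-\ip{\nabla U}{\nabla},\qquad w=e^{-2U/\sigma_0^2}.
\]

\begin{lemma}\label{l:liou}
If $\nu$ is a nonnegative Radon measure on $\Omega$ and $\nu(A\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$, then $\nu=c\,w\,dy$ for a constant $c$.
\end{lemma}

\begin{proof}
The hypothesis reads $\frac12\sigma_0^2\Delta\nu=-\operatorname{div}(\nu\nabla U)$. A distribution whose Laplacian is the divergence of a measure lies in $L^q_{\rm loc}$ for $q<n/(n-1)$. One whose Laplacian is the divergence of an $L^q_{\rm loc}$ field, $1<q<\infty$, lies in $W^{1,q}_{\rm loc}$. As $\nabla U$ is continuous, these two standard facts and the Sobolev embedding show that $\nu$ has a density in $W^{1,q}_{\rm loc}$ for every finite $q$ (see also \cite{BKR}).

Write this density as $hw$. Then $h\ge0$ and $\operatorname{div}(w\nabla h)=0$. Test this equation with $\chi^2/(1+h)$, where $\chi\in C^1_c(\Omega)$. The Cauchy--Schwarz inequality gives
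\[
\int\chi^2\,|\nabla\log(1+h)|^2\,w\le4\int|\nabla\chi|^2\,w .
\]
Take $\chi=\theta(s/R)\bigl(1-\theta(d/\delta)\bigr)$. We have $w\le1$, and by \eqref{blow} also $w\le d^2$ near any compact part of the wall. So the right side is at most $C/R+C_R\,\delta$. Letting $\delta\downarrow0$ and then $R\to\infty$ shows that $h$ is constant.
\end{proof}

Fix $T>0$ and arbitrary stopping times $\tau_\e\le T\wedge\zeta^\e$. The magnified occupation measure is the measure on $\overline\Omega$ given by
\[
m^\e(g)=\frac1\e\,E\int_0^{\tau_\e}g(X^\e_t/\e)\,\one_{\{|X^\e_t|<3\rho\}}\,dt .
\]
Its total mass is at most $T/\e$.

\begin{lemma}\label{l:key}
As $\e\downarrow0$, the mass $m^\e(K)$ stays bounded, and $m^\e(g)\to0$ for every $g\in C_c(\overline\Omega)$ with $\int_\Omega g\,w\,dy=0$.
\end{lemma}

\begin{proof}
Let $A^\e=\frac12a(\e y):D^2+\ip{\e b(\e y)-\nabla U(y)}{\nabla}$. Call $\varphi\in C^2_c(\overline\Omega)$ \emph{admissible} if it is supported in $\{|y|<3\rho/\e\}$ and $-\ip{\nabla U}{\nabla\varphi}$ is bounded below. Apply It\^o's formula to $\e\varphi(X^\e/\e)$ up to the exit times from compact subsets of $\Omega^\e$. Fatou's lemma then gives
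\begin{equation}\label{ito}
m^\e(A^\e\varphi)\le2\e\|\varphi\|_\infty\qquad\text{for admissible }\varphi .
\end{equation}
We use this inequality three times.

\emph{The arms.} Given $R>\kappa+1$, choose a convex $\phi\in C^2(\R)$ with $\phi=0$ on $(-\infty,\kappa]$, $\phi''=1/R$ on $[\kappa+1,R]$ and $\phi'\le2$. Take $\varphi=\phi(s)\theta(\e s/\rho)$. For small $\e$ we have $\|\varphi\|_\infty\le4\rho/\e$ and
\[
A^\e\varphi\ge\frac{\lambda}{2R}\one_{\{\kappa+1\le s\le R\}}-C\e .
\]
Hence, with $C$ independent of $R$,
\begin{equation}\label{arms}
\limsup_{\e\downarrow0}m^\e(\kappa+1\le s\le R)\le CR .
\end{equation}
The measures $\nu^\e=m^\e/(1+m^\e(K))$ are therefore locally bounded. Any sequence $\e\downarrow0$ has a subsequence along which $\nu^\e$ converges vaguely on $\overline\Omega$ to a measure $\nu$, and $m^\e(K)$ converges to some $M\in[0,\infty]$.

\emph{The wall.} Take $\varphi=\theta(s/R)\tilde d$, and let $J=-\ip{\nabla U}{\nabla\tilde d}$. By \eqref{blow}, $J$ extends to a continuous function $\overline\Omega\to(-\infty,\infty]$ which is infinite on the wall. Thus $\varphi$ is admissible, and \eqref{ito} gives $\nu^\e(\theta(s/R)J^+)\le C_R$. This bound passes to $\nu$ by lower semicontinuity, so $\nu(\partial\Omega)=0$.

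\emph{The interior.} If $\varphi\in C_c^\infty(\Omega)$, then $\pm\varphi$ are admissible and $A^\e\varphi\to A\varphi$ uniformly. Hence $\nu(A\varphi)=0$, and $\nu=c\,w\,dy$ by Lemma~\ref{l:liou}.

If $M=\infty$, then $\nu(K)\ge1$ because $K$ is compact, while $\nu(s>\kappa+1)=0$ by \eqref{arms}. No multiple of $w\,dy$ has both properties. So $M<\infty$, and $m^\e\to(1+M)c\,w\,dy$ vaguely along the subsequence. Both assertions follow.
\end{proof}

We turn to reflection. Now $U^\e=0$, $w=1$ and $\zeta^\e=\infty$, and $X^\e$ is any continuous weak solution in $\overline{\Omega^\e}$ of
\begin{equation}\label{rsde}
dX^\e_t=\sigma(X^\e_t)\,dW_t+b(X^\e_t)\,dt+\nn(X^\e_t)\,d\ell_t .
\end{equation}
Here $\nn$ is the inner unit normal, and $\ell$ is continuous, nondecreasing and grows only on the wall. Only the Liouville lemma has to be replaced.

We use the standard boundary estimate for the Neumann problem in a $C^2$ domain (see \cite{Li}). An $H^1_{\rm loc}(\overline\Omega)$ weak solution of $\Delta\varphi=g$, $\partial_\nn\varphi=0$, with $g$ bounded, lies in $C^1(\overline\Omega)$. On a compact subset of $\overline\Omega$, its gradient is bounded by a constant times $\|\nabla\varphi\|_{L^2}+\|g\|_\infty$, with norms taken over a relative neighbourhood of that subset.

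\begin{lemma}\label{l:neu}
Let $\nu$ be a nonnegative Radon measure on $\overline\Omega$ with $\nu(s\le R)=O(R)$. Suppose that $\nu(\Delta\varphi)\le0$ whenever $\varphi\in C^2_c(\overline\Omega)$ and $\partial_\nn\varphi\ge0$. Then $\nu=c\,dy$.
\end{lemma}

\begin{proof}
We first claim that $\nu(\Delta\varphi)=0$ if $\varphi\in C_c^1(\overline\Omega)$, $\Delta\varphi\in C(\overline\Omega)$ and $\partial_\nn\varphi=0$. Split $\varphi$ by a smooth partition of unity, translate each boundary piece slightly across the wall, and mollify. This gives smooth $\varphi_k$, supported in a fixed set $\{s\le R\}$, with $\nabla\varphi_k\to\nabla\varphi$ and $\Delta\varphi_k\to\Delta\varphi$ uniformly on $\overline\Omega$. The hypothesis applies to $\pm\varphi_k+\|\partial_\nn\varphi_k\|_\infty\,\theta(s/R)\tilde d$, and the claim follows as $k\to\infty$.

Now let $g\in C_c(\overline\Omega)$ have Lebesgue integral zero. By Poincar\'e's inequality on a set $\Omega\cap\{s<R\}$, the functional $\eta\mapsto\int g\eta$ is bounded by $C\|\nabla\eta\|_{L^2(\Omega)}$. The Riesz theorem gives a weak solution of $\Delta\varphi=g$, $\partial_\nn\varphi=0$, with $\nabla\varphi\in L^2(\Omega)$. The boundary estimate, applied on translates of a fixed piece of each arm, shows that $\nabla\varphi\to0$ as $s\to\infty$, and hence $\varphi=o(s)$. Therefore
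\[
0=\nu\bigl(\Delta[\theta(s/R)\varphi]\bigr)=\nu(g)+o(1/R)\,\nu(s\le2R)\longrightarrow\nu(g)\qquad(R\to\infty).
\]
So $\nu$ vanishes on the kernel of Lebesgue measure in $C_c(\overline\Omega)$, and is a multiple of it.
\end{proof}

\begin{lemma}\label{l:key2}
Lemma~\ref{l:key} holds for \eqref{rsde}, with $w=1$.
\end{lemma}

\begin{proof}
Inequality \eqref{ito} now holds when $\partial_\nn\varphi\ge0$. The test function for the arms has $\partial_\nn\varphi=0$, so \eqref{arms} is unchanged. Every vague limit of $\nu^\e$ thus satisfies the hypotheses of Lemma~\ref{l:neu} and is a multiple of $dy$. The last paragraph of the proof of Lemma~\ref{l:key} applies as it stands.
\end{proof}

\section{The case of locally finite graphs}\label{s:graph}

Let $G\subset\R^n$ be a union of edges, only finitely many of which meet any bounded set. An edge is either a half-line or a compact simple $C^3$ arc that is straight near its ends. Edges meet only at their ends, the vertices, and they leave a vertex in distinct directions. Each edge $e$ carries a radius $c_e$ and a profile $u_e$. At each vertex $v$ we assume $a(v)=\sigma_v^2I$ with $\sigma_v>0$.

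Each point of $\R^n$ is assumed to be the centre of a ball in which, for small $\e$, the following holds.
\begin{itemize}
\item If the point is a vertex $v$, then $\Omega^\e=v+\e\Omega_v$ and $U^\e=U_v((\cdot-v)/\e)$. Here $(\Omega_v,U_v)$ is a junction with one arm, of radius $c_e$ and profile $u_e$, along each edge $e$ at $v$.
\item If it is any other point of an edge $e$, then $(\Omega^\e,U^\e)$ is the tube around $e$.
\item If it is not in $G$, then the ball does not meet $\overline{\Omega^\e}$.
\end{itemize}
This covers the spiders and the graphs of \cite{AK}. (For general graphs the scaling at the vertices is implicit there; see \cite[Remark 3.11]{AK}.)

For an edge $e$ at a vertex $v$, define the weight
\begin{equation}\label{weights}
q_{v,e}=c_e^{\,n-1}\int_0^1r^{n-2}\,e^{-2u_e(r)/\sigma_v^2}\,dr .
\end{equation}
Write $f_e$ for the restriction of $f$ to $e$, as a function of arc length from $v$. Let $\cD$ consist of the functions $f\in C_c(G)$ which are $C^2$ on each closed edge, for which $\cL f$, given by \eqref{edgeop}, is continuous on $G$, and which satisfy the Kirchhoff condition
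\begin{equation}\label{kirch}
\sum_{e\ni v}q_{v,e}\,f_e'(0)=0\qquad\text{at every vertex }v .
\end{equation}
Let $S=\R^n\cup\{\infty\}$ be the one-point compactification, and set $f(\infty)=\cL f(\infty)=0$. A continuous process $X$ in $G\cup\{\infty\}\subset S$ \emph{solves the martingale problem} if
\begin{equation}\label{mp}
f(X_t)-f(X_0)-\int_0^t\cL f(X_r)\,dr\quad\text{is a martingale for every }f\in\cD .
\end{equation}
Our assumption on the wall is
\begin{equation}\label{conf}
P(\zeta^\e\le T)\to0\quad\text{as }\e\downarrow0,\qquad\text{for every }T .
\end{equation}
It holds trivially when \eqref{sde} is solved in $\Omega^\e$ for all time, as in \cite[Theorem 4.1]{AK}. Lemma~\ref{l:wall} gives a sufficient condition for this.

We lift $f\in\cD$ to $\overline{\Omega^\e}$ as follows. For each vertex $v$, with its own $\kappa$ and core $K_v$, choose a smooth $\psi\ge0$ with $\psi(s)=0$ for $s\le\kappa$ and $\psi(s)=s$ for $s\ge\kappa+1$. For $x=v+\e y$ with $y\in K_v$, put
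\[
f^\e(x)=\begin{cases}f_e\bigl(\e\psi(s(y))\bigr)&\text{if $y$ is in the arm along $e$},\\ f(v)&\text{if $y$ is in no arm}.\end{cases}
\]
In the tubes outside the cores put $f^\e=f\circ\pi$, and away from the support of $f$ put $f^\e=0$. For small $\e$ this is a $C^2$ function with $\ip{\nabla f^\e}{\nabla U^\e}=0$, by Lemma~\ref{l:edge}. Hence
\begin{equation}\label{lift}
f^\e(X^\e_t)-\int_0^{t\wedge\zeta^\e}Lf^\e(X^\e_r)\,dr\quad\text{is a martingale.}
\end{equation}

\begin{lemma}\label{l:mart}
Assume \eqref{conf}, and let the law of $X^\e_0$ converge weakly to a probability measure $\mu_0$ on $G$. Then, as $\e\downarrow0$, the laws of $X^\e$ are tight on $C([0,\infty);S)$, and every limit point solves the martingale problem with initial law $\mu_0$.
\end{lemma}

\begin{proof}
If $f\in\cD$ is constant near each vertex, then $\nabla f^\e$ and $Lf^\e$ are bounded uniformly in $\e$. So the processes $f^\e(X^\e)$ are tight, by Kolmogorov's criterion. Such $f$ are dense in $C_0(G)$. Hence, for each $F\in C_0(\R^n)$, the processes $F(X^\e)$ are uniformly approximated by tight families and are themselves tight. The map $x\mapsto(x,1)/(1+|x|^2)$ embeds $S$ in $\R^{n+1}$, so $X^\e$ is tight. Its limit points clearly live on $G\cup\{\infty\}$ and have initial law $\mu_0$.

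Now take any $f\in\cD$, and extend $f$ and $\cL f$ to functions $F,H\in C_c(\R^n)$. Then $f^\e-F\to0$ uniformly on $\overline{\Omega^\e}$. Outside the cores, $Lf^\e-H\to0$ uniformly, by Lemma~\ref{l:edge}. On the core at $v$, the chain rule and the continuity of $a$ give, uniformly in $y\in K_v$,
\[
(Lf^\e-H)(v+\e y)=\e^{-1}\bigl(g_v(y)+o(1)\bigr).
\]
Here $g_v=\frac12\sigma_v^2f_e'(0)\,\psi''(s)$ on the arm along $e$, and $g_v=0$ off the arms. Since $\int\psi''=1$, polar coordinates in the cross-sections give
\[
\int_{\Omega_v}g_v\,e^{-2U_v/\sigma_v^2}\,dy=\tfrac12\sigma_v^2\,|\mathbb S^{n-2}|\sum_{e\ni v}q_{v,e}f_e'(0)=0 .
\]
Let $M^\e_t=F(X^\e_t)-F(X^\e_0)-\int_0^tH(X^\e_r)\,dr$. Apply Lemma~\ref{l:key} at the finitely many vertices in the support of $f$. Together with \eqref{lift} it yields
\[
E\,M^\e_{\tau_\e}\to0
\]
for any stopping times $\tau_\e\le T\wedge\zeta^\e$. By \eqref{conf}, the same holds for any stopping times $\tau_\e\le T$.

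Let $t_1<t_2$, and let $B_\e$ be any events in the $\sigma$-field $\cF^\e_{t_1}$ of the past of $X^\e$. Take for $\tau_\e$ first $t_2\one_{B_\e}+t_1\one_{B_\e^c}$ and then $t_1$, and subtract. We get $E[(M^\e_{t_2}-M^\e_{t_1})\one_{B_\e}]\to0$. As $B_\e$ is arbitrary, $E[M^\e_{t_2}-M^\e_{t_1}\mid\cF^\e_{t_1}]\to0$ in $L^1$. Since $M^\e_t$ is a fixed bounded continuous functional of the path in $S$, every limit point satisfies \eqref{mp}.
\end{proof}

It remains to recall why the martingale problem determines the law; the argument is the usual one \cite[Section 4.4]{EK}. Exhaust $G$ by compact sets $G_k$, each a finite union of arcs, whose boundaries $\partial G_k$ in $G$ contain no vertex. Let $T_k$ be the exit time from $G_k\setminus\partial G_k$.

\begin{lemma}\label{l:uniq}
For a solution $X$ of the martingale problem started in $G$, the law of $X$ up to time $T_k$ is determined by the law of $X_0$. If $G$ has finitely many edges, then $T_k\to\infty$ almost surely.
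\end{lemma}

\begin{proof}
For $\alpha>0$ and $g\in C(G_k)$, we solve $\alpha f-\cL f=g$ on $G_k$, with $f$ continuous, \eqref{kirch} at the vertices, and $f=0$ on $\partial G_k$. The differential equation leaves two free constants on each arc, and the side conditions impose one linear equation for each end of an arc. So it suffices to show that $g=0$ forces $f=0$.

Suppose that $g=0$ and that $f$ has a positive maximum. There the derivative along each edge vanishes; at a vertex this follows from \eqref{kirch}, because all $f_e'(0)\le0$. Hence $\alpha f=\cL f\le0$ at that point, a contradiction. The same applies to $-f$.

The solution $f$ extends to an element of $\cD$, and \eqref{mp} gives
\[
E\Bigl[\int_t^{T_k}e^{-\alpha(r-t)}g(X_r)\,dr\Bigm|\cF_t\Bigr]=f(X_t)\qquad\text{on }\{t<T_k\}.
\]
By uniqueness of Laplace transforms and induction, this determines the finite-dimensional distributions of $X$ killed at $T_k$.

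If there are finitely many edges, take a $C^2$ function $f\ge0$ that vanishes on the compact edges and near the vertices, and equals arc length far out on the half-lines. Then $\cL f$ is bounded, and $f$ agrees on each $G_k$ with an element of $\cD$. So $E[f(X_{T\wedge T_k})\mid X_0]\le f(X_0)+CT$, whence $P(T_k\le T)\to0$.
\end{proof}

\begin{theorem}\label{t:main}
Let $X^\e$ solve \eqref{sde} and satisfy \eqref{conf}, and let the law of $X^\e_0$ converge weakly to a probability measure $\mu_0$ on $G$. Let $X$ be a $G$-valued solution of the martingale problem \eqref{mp} with initial law $\mu_0$; one always exists if $G$ has finitely many edges. Then the law of $X$ is unique, and $X^\e$ converges weakly to $X$ in $C([0,\infty);\R^n)$ as $\e\downarrow0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:mart}, limit points exist and solve the martingale problem. If there are finitely many edges, they are $G$-valued by Lemma~\ref{l:uniq}, which gives existence. By the same lemma, any solution with initial law $\mu_0$ agrees in law with $X$ up to each $T_k$. Since $T_k\to\infty$ for $X$, the two laws coincide. Thus $X^\e\to X$ weakly in $C([0,\infty);S)$. All these laws are carried by the topological subspace $C([0,\infty);\R^n)$, so they converge weakly there too.
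\end{proof}

\begin{theorem}\label{t:refl}
Theorem~\ref{t:main} holds for the reflecting processes \eqref{rsde}, with the weights $q_{v,e}=c_e^{\,n-1}$.
\end{theorem}

\begin{proof}
The lifts satisfy $\partial_\nn f^\e=0$, so \eqref{lift} holds with $\zeta^\e=\infty$. Use Lemma~\ref{l:key2} in place of Lemma~\ref{l:key}.
\end{proof}

\begin{remark}
For infinite graphs, the existence of a $G$-valued solution says that the limit does not explode, which the statements in \cite{AK} presuppose. The test functions used there lie in $C_0(G)$ and need not have compact support. Multiplying them by cutoffs that are constant near each vertex shows that the process in \eqref{mp} is a local martingale for these functions too. It is a martingale whenever $\cL f$ is bounded.
\end{remark}

\begin{remark}\label{r:weights}
The proof of \cite[Lemma 3.5]{AK} takes $e^{-U}dy$ as the invariant measure of $\frac12\Delta-\ip{\nabla U}{\nabla}$, whereas it is $e^{-2U}dy$. This is the source of the difference between \eqref{weights} and the weights printed there. After normalization the two agree if all edges at the vertex have the same profile. The reflecting case is unaffected.
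\end{remark}

\begin{remark}\label{r:nec}
Condition \eqref{conf} is necessary. If $X^\e\to X$ weakly, then $\limsup P(\zeta^\e\le T)$ is at most the probability that $X$ is constant on $[T,T+1]$. On that event the martingales \eqref{mp} have zero quadratic variation on $[T,T+1]$, so $\cL f(X_T)=0$ almost surely. There are countably many $f\in\cD$ for which the functions $\cL f$ have no common zero in $G$. So the event is null.
\end{remark}

\appendix
\section{A junction whose wall is reached}

We show that \eqref{blow} does not imply \eqref{conf}, even for a planar spider with $b=0$ and $\sigma(0)=I$. The mechanism is a ratchet driven by state-dependent diffusion, as in \cite{Bu}.

Let the wall of $\Omega\subset\R^2$ contain a straight segment, away from the arms, with midpoint $y^*$. Use Cartesian coordinates $(\xi,r)$ centred at $y^*$, with $r=d$, in a small half-disc $Q\subset\Omega$. Let $\omega\not\equiv0$ be a smooth function on $(0,\infty)$ with $\omega(2r)=\omega(r)$ which vanishes near $r=1$. Put
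\[
U_0=-\sqrt r+\int_r^1(\xi-t)^2\,t^{-4}\omega(t)^2\,dt,\qquad V_0=\sqrt r+(\xi-r)^2,\qquad p=\partial_\xi V_0=2(\xi-r).
\]
Then $-\partial_rU_0\ge1/(2\sqrt r)$. Integrating over one dyadic interval gives $U_0\ge c/r-1$ with $c>0$. So $U_0$ satisfies \eqref{blow}. From $-4(\xi-t)(\xi-r)\le(t-r)^2$ we get $-\partial_\xi U_0\,\partial_\xi V_0\le C/r$. Also $-\partial_rU_0\,\partial_rV_0\le C/r+Cr^{-5}\omega^2p^2$ and $\frac12\Delta V_0=2-\frac18r^{-3/2}$. Hence, if $Q$ is small enough,
\begin{equation}\label{base}
\tfrac12\Delta V_0-\ip{\nabla U_0}{\nabla V_0}\le-2+Cr^{-5}\omega^2p^2\qquad\text{in }Q .
\end{equation}

We cancel the last term by fast oscillations. On the layer $2^{-k-1}\le r\le2^{-k}$, let $z=\delta_k\omega(r)$ and $\vartheta=N_k\xi$, with $0<\delta_k\le1\le N_k$, and set
\begin{gather*}
U=U_0+z\sin\vartheta-\tfrac12z^2p\sin2\vartheta,\qquad V=V_0-2N_k^{-1}zp\cos\vartheta,\\
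a^*=\operatorname{diag}\bigl((1+2z\sin\vartheta)(1-2zp\cos\vartheta),\,1\bigr).
\end{gather*}
These are smooth in $Q$, because $\omega$ vanishes near the edges of the layers. Differentiating, and using $2\cos^2\vartheta-\cos2\vartheta=1$, we find
\[
\tfrac12a^*:D^2V-\ip{\nabla U}{\nabla V}=\tfrac12\Delta V_0-\ip{\nabla U_0}{\nabla V_0}-N_kz^2p^2(1+2z\sin\vartheta)+\mathcal E_k ,
\]
where $|\mathcal E_k|\le C_k\delta_k$ and $C_k$ does not depend on $N_k$. Choose $\delta_k$ so small that, for every $N_k\ge1$,
\[
|\mathcal E_k|,\ |U-U_0|,\ |\partial_r(U-U_0)|\le1,\qquad|z|\le\tfrac14,\qquad|V-V_0|\le\tfrac12\sqrt r,\qquad|a^*-I|\le r .
\]
Then choose $N_k$ so large that the term containing it dominates the last term of \eqref{base}. We obtain
\begin{equation}\label{lyap}
\tfrac12a^*:D^2V-\ip{\nabla U}{\nabla V}\le-1,\qquad\tfrac12V_0\le V\le2V_0\qquad\text{in }Q .
\end{equation}
The potential $U$ still satisfies \eqref{blow}. Glue it to any junction potential on $\Omega$, using a cutoff that equals $1$ near $y^*$ and depends only on $\xi$ near the wall. This preserves \eqref{blow}.

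Set $a^*=I$ for $r\le0$ and, with $j_0$ large,
\[
a(x)=I+\sum_{j\ge j_0}\theta\bigl(j\,|2^jx-y^*|\bigr)\bigl(a^*(2^jx)-I\bigr),\qquad\sigma=\sqrt a,\qquad b=0 .
\]
The summands have disjoint supports and are bounded by $2/j$. So $\sigma$ is bounded, continuous and uniformly elliptic, and $\sigma(0)=I$.

For $\e=2^{-j}$, the process $Y_t=\e^{-1}X^\e_{\e^2t}$ is governed by the operator in \eqref{lyap} until its exit time $\tau$ from the half-disc $Q_j$ of radius $1/j$ about $y^*$. Thus $V(Y_{t\wedge\tau})+t\wedge\tau$ is a nonnegative supermartingale. The function $V$ tends to $0$ at $y^*$ and has a positive lower bound $v_j\le1$ on the circular part of $\partial Q_j$. Start $Y$ at a point of $Q_j$ where $V\le v_j/4$. Then $P(\tau>1)\le\frac14$, and $Y$ leaves through the circular part with probability at most $\frac14$. Consequently $X^\e_0\to0$, while
\[
P(\zeta^\e\le\e^2)\ge\tfrac12\qquad\text{for }\e=2^{-j},\ j\ge j_0 .
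\]
So \eqref{conf} fails, and by Remark~\ref{r:nec} the stopped processes do not converge to a Kirchhoff diffusion on the spider.

\end{document}
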